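\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{A Short Proof of the Arboricity Lower Bound for\\ Structure Detection in Ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of Cao, Neykov and Liu, a minimax lower bound in terms of arboricity for detecting a hidden graph in a high-temperature ferromagnetic Ising model. The original argument enumerates Eulerian subgraphs. We replace the enumeration by two inequalities. The first bounds the inner product of two likelihood ratios through the cycles that use edges of both graphs. The second bounds the weight of those cycles, of all lengths at once, by Cauchy--Schwarz. The theorem is recovered with its original hypotheses and constants. The same argument shows that its two scaling conditions can be replaced by one condition on the maximum degree.
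\end{abstract}

\section{Introduction}\label{sec:intro}

One of the first questions to ask about a graphical model is whether its variables interact at all. When the interactions form a known pattern at an unknown location, this is a \textit{structure detection} problem. Cao, Neykov and Liu \cite{CNL} showed that for high-temperature ferromagnets its difficulty is governed by the arboricity of the pattern. Their main theorem \cite[Theorem 2.2]{CNL} gives a signal strength below which no test is asymptotically better than guessing. Our purpose is to prove that theorem more simply. We begin with the setting.

\medskip
\noindent\textbf{Zero-field ferromagnetic Ising model.}
Let $\Theta=(\theta_{ij})$ be a symmetric $d\times d$ matrix with nonnegative entries and zero diagonal. It defines the distribution
\begin{align}\label{eq:model}
\PP_\Theta(x)\propto \exp\Big(c\sum_{i<j}\theta_{ij}x_ix_j\Big),\qquad x\in\{\pm1\}^d,
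\end{align}
and the graph $G(\Theta)$ on $\overline V=\{1,\dots,d\}$ whose edges are the pairs with $\theta_{ij}>0$. The constant $c\in\{1,2\}$ is a convention. The density displayed in \cite[Section 1]{CNL} sums over ordered pairs, which gives $c=2$, while the calculation in \cite[Section 5]{CNL} uses $c=1$. The theorem has explicit constants, so we prove it for both.

\medskip
\noindent\textbf{Structure detection problems.}
For a class $\cG_1$ of graphs, each with at least one edge, and a signal strength $\theta>0$, put
\[
\cS(\cG_1,\theta)=\big\{\Theta:\ G(\Theta)\in\cG_1,\ \|\Theta\|_F\le 1/2,\ \theta_{ij}\ge\theta\text{ on all edges of }G(\Theta)\big\}.
\]
From $n$ independent samples of \eqref{eq:model} one must decide between
\[
\mathrm H_0:\Theta=0\qquad\text{and}\qquad \mathrm H_1:\Theta\in\cS(\cG_1,\theta).
\]
The leading case is the class $\cG_1(G_*)$ of graphs containing a copy of a pattern $G_*$, such as a clique, a star or a path.

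\subsection{Main Contributions}

Our first contribution is the proof in Section~\ref{sec:proof}. As in \cite{CNL}, the task is to bound a ratio $f(G\oplus G')/[f(G)f(G')]$ of generating functions of Eulerian subgraphs. The original proof studies the difference $f(G\oplus G')-f(G)f(G')$ coefficient by coefficient. It treats double edges, triangles and larger subgraphs separately, bounds the number of Eulerian subgraphs by induction, and counts those with two marked vertices in one component, first in the connected case and then in general. We bound the ratio itself. Once each Eulerian subgraph is cut into cycles, the denominator cancels and only single cycles remain to be counted. One matrix inequality counts them. The proof is self-contained and uses no lemma of \cite{CNL}.

Second, the argument covers a wider range of $\theta$. The two conditions in the theorem that do not involve $n$ can be replaced by the requirement that $\theta$ times the maximum degree is at most an absolute constant (Proposition~\ref{prop:degree}).

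\subsection{Related Work}

The closest work is \cite{CNL}, which contains the only earlier proof of the theorem that we know. We keep its outer framework: Le Cam's method, the high-temperature expansion on the multigraph $G\oplus G'$, and negative association. Two observations behind our lemmas also appear there. Eulerian subgraphs that split between $G$ and $G'$ cancel, and those that do not split connect two common vertices of $G$ and $G'$. Negative association was used to control overlaps in detection problems by Addario-Berry, Broutin, Devroye and Lugosi \cite{ABDL}. The incoherence condition is due to Neykov, Lu and Liu \cite{NLL}, who bound $\chi^2$-divergences of Gaussian graphical models by counting closed walks. In their setting the walks arise from an exact determinant formula, and Lemma~\ref{lem:cycles} serves as an Ising substitute for that formula.

The high-temperature expansion goes back to van der Waerden \cite{vdW}, and bounding it by walks goes back to Fisher \cite{Fisher}. Saade, Krzakala and Zdeborov\'a \cite{SKZ} bound a single ferromagnetic partition function by the exponential of a sum over closed walks. Products over cycles also appear in the analysis of the Sherrington--Kirkpatrick model by Aizenman, Lebowitz and Ruelle \cite{ALR}. Lemma~\ref{lem:cycles} adapts this classical idea to a ratio of partition functions. For Proposition~\ref{prop:degree} we also use a spectral bound of Hayes \cite{Hayes}.

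\subsection{Notation}

All graphs have vertex set $\overline V$. We write $E(G)$ for the edges of $G$, $V(G)$ for its non-isolated vertices, $A_G$ for its adjacency matrix, and $G_V$ for the subgraph induced on $V$. For a matrix $A$, the Frobenius norm is $\|A\|_F$ and the $\ell_p$ operator norm is $\|A\|_p$. Thus $\|A_G\|_F^2=2|E(G)|$, and $\|A_G\|_1$ is the maximum degree. The matrix $A_{I*}$ consists of the rows of $A$ indexed by $I$, and $A_{II}$ is the principal submatrix on $I$. The law of $n$ samples is $\PP_{\Theta,n}$, and $\EE_0$ denotes expectation when all spins are independent and uniform. Minimum and maximum are written $\land$ and $\lor$. The dimension, the graph classes and $\theta$ may all depend on $n$.

\subsection{Organization of the Paper}

Section~\ref{sec:lower} states the theorem, its extension and two examples. Section~\ref{sec:proof} contains the whole proof of the theorem, and Section~\ref{sec:discussion} comments on it. The extension and its corollary are proved in Appendix~\ref{sec:app}.

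\section{Lower Bounds}\label{sec:lower}

The minimax risk of testing $\Theta=0$ against a set $\cS$ of matrices is
\[
\gamma(\cS)=\inf_\psi\Big[\PP_{0,n}(\psi=1)+\sup_{\Theta\in\cS}\PP_{\Theta,n}(\psi=0)\Big],
\]
where $\psi$ ranges over $\{0,1\}$-valued functions of the sample. A constant test shows that $\gamma(\cS)\le1$. The arboricities of a graph $G$ and of the class $\cG_1$ are
\begin{align}\label{eq:arb}
\cR(G)=\bigg\lceil\max_{V\subseteq\overline V,\ |V|\ge2}\frac{|E(G_V)|}{|V|-1}\bigg\rceil,\qquad \cR=\min_{G\in\cG_1}\cR(G)\ge 1.
\end{align}

\begin{definition}[Incoherence]
A finite family of random variables is \textit{negatively associated} if any two coordinatewise nondecreasing functions of disjoint subfamilies have nonpositive covariance. A set of graphs $\cG^*$ is \textit{incoherent} if, for each fixed graph $G$ and for $G'$ uniform on $\cG^*$, the indicators $\mathbf 1[i\in V(G')]$, $i\in V(G)$, are negatively associated.
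\end{definition}

For a nonempty $\cG^*\subseteq\cG_1$, let $\cS^*=\{\theta A_G:G\in\cG^*\}$. With all maxima taken over $G\in\cG^*$, and with $G'$ uniform on $\cG^*$, define
\begin{gather*}
V_{\max}=\max|V(G)|,\qquad \Lambda=\max\|A_G\|_F,\qquad \Gamma=\max\|A_G\|_1,\\
\cB=512\big\{\Lambda^4\land[V_{\max}(\Gamma\lor\Lambda)^2]\big\},\qquad N=\max\EE_{G'}|V(G)\cap V(G')|.
\end{gather*}
When $\theta\le1/(2\Lambda)$ we have $\cS^*\subseteq\cS(\cG_1,\theta)$, so that $\gamma[\cS(\cG_1,\theta)]\ge\gamma(\cS^*)$.

\begin{theorem}[Cao, Neykov and Liu]\label{thm:main}
Let $c\in\{1,2\}$. Suppose that $\cG^*\subseteq\cG_1$ is nonempty and incoherent, that each of its graphs has arboricity $\cR$, and that $N=o(1)$. If
\begin{align}\label{eq:signal}
\theta\le\sqrt{\frac{\log(1/N)}{6n\cR}}\land\sqrt{\frac{\cR}{\cB}}\land\frac1{8(\Lambda\lor\Gamma)},
\end{align}
then $\gamma(\cS^*)\to1$ as $n\to\infty$.
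\end{theorem}

\begin{proof}[Proof Sketch]
Overlay two graphs $G,G'\in\cG^*$, and call a cycle \textit{mixed} if it uses edges of both. The full proof in Section~\ref{sec:proof} has three steps.

\textbf{Step 1. Reducing to mixed cycles.} The inner product of the likelihood ratios of $G$ and $G'$ is at most $e^W$, where $W$ is the total weight of the mixed cycles.

\textbf{Step 2. Bounding the weight of mixed cycles.} A mixed cycle consists of two walks with endpoints in $V(G)\cap V(G')$. Cauchy--Schwarz then bounds $W$ by a constant times $\cR\theta^2|V(G)\cap V(G')|$.

\textbf{Step 3. Averaging over the alternative.} Incoherence shows that the second moment of the averaged likelihood ratio tends to one.
\end{proof}

\begin{remark}
The proof never uses the third term of \eqref{eq:signal}. For $c=1$ one may instead drop the second term and weaken the third, as the next result shows.
\end{remark}

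\begin{proposition}\label{prop:degree}
Put $\kappa_1=8$ and $\kappa_2=45$. Theorem~\ref{thm:main} remains true if \eqref{eq:signal} is replaced by
\[
\theta\le\sqrt{\frac{\log(1/N)}{6n\cR}}\land\frac1{\kappa_c\Gamma}.
\]
\end{proposition}

\begin{corollary}\label{cor:pattern}
Let $G_*$ be a nonempty graph with $s=o(\sqrt d)$ non-isolated vertices. Then $\gamma\{\cS[\cG_1(G_*),\theta]\}\to1$ whenever
\[
\theta\le\sqrt{\frac{\log(d/s^2)}{6n\cR(G_*)}}\land\frac1{\kappa_c\|A_{G_*}\|_1}\land\frac1{2\|A_{G_*}\|_F}.
\]
\end{corollary}

\subsection{Examples}

We take $c=1$ and $s=o(\sqrt d)$, and substitute into Corollary~\ref{cor:pattern}.

\begin{example}[Clique detection]
An $s$-clique has arboricity $\lceil s/2\rceil$, and both norms of its adjacency matrix are at most $s$. The risk therefore tends to one if
\[
\theta\le\sqrt{\frac{\log(d/s^2)}{6n\lceil s/2\rceil}}\land\frac1{8s}.
\]
The corresponding second term in \cite{CNL} is $1/(32s)$.
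\end{example}

\begin{example}[Path detection]
A path on $s\ge3$ vertices has arboricity $1$, maximum degree $2$ and $s-1$ edges. The risk tends to one if
\[
\theta\le\sqrt{\frac{\log(d/s^2)}{6n}}\land\frac1{16}\land\frac1{\sqrt{8s}}.
\]
Here $\cB=1024s(s-1)$, so \eqref{eq:signal} would require $\theta=O(1/s)$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\beta=c\theta$ be the coupling on each edge, and let $t=\tanh\beta\le\beta$. Fix $G,G'\in\cG^*$ and put $I=V(G)\cap V(G')$. Color the edges of $G$ red and those of $G'$ blue, and let $G\oplus G'$ be the multigraph containing all of them. An edge common to $G$ and $G'$ appears once in each color, and these two copies form a cycle of length two. Cycles have no repeated vertices and are identified with their edge sets. A cycle is \textit{mixed} if it contains both colors. Define
\[
W=\sum_{C\text{ mixed}}\beta^{|C|}.
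\]

\noindent\textbf{Step 1. Reducing to mixed cycles.} Let $L_G=\PP_{\theta A_G}/\PP_0$ be the likelihood ratio of one sample.

\begin{lemma}\label{lem:cycles}
We have $\EE_0[L_GL_{G'}]\le e^W$.
\end{lemma}

\begin{proof}
Call an edge set \textit{even} (or Eulerian) if every vertex has even degree in it. For a multigraph $H$, expanding the product gives
\[
f(H):=\EE_0\prod_{ij\in E(H)}(1+tX_iX_j)=\sum_{F\subseteq E(H)\text{ even}}t^{|F|}.
\]
Since $e^{\beta x_ix_j}=\cosh(\beta)(1+tx_ix_j)$, we have $L_G(x)=\prod_{ij\in E(G)}(1+tx_ix_j)/f(G)$. Hence
\[
\EE_0[L_GL_{G'}]=\frac{f(G\oplus G')}{f(G)f(G')}.
\]
A nonempty even set contains a cycle, and removing that cycle leaves an even set. So every even $F\subseteq E(G\oplus G')$ can be partitioned into cycles. Fix one such partition for each $F$. Its red cycles together form an even set $F_1\subseteq E(G)$, its blue cycles form an even set $F_2\subseteq E(G')$, and the rest form a set $\cC$ of mixed cycles. The triple $(F_1,F_2,\cC)$ determines $F$, and $|F|=|F_1|+|F_2|+\sum_{C\in\cC}|C|$. Summing over all possible triples gives
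\[
f(G\oplus G')\le f(G)f(G')\prod_{C\text{ mixed}}\big(1+t^{|C|}\big)\le f(G)f(G')\,e^W.\qedhere
\]
\end{proof}

\noindent\textbf{Step 2. Bounding the weight of mixed cycles.} We need two consequences of \eqref{eq:arb}. First, $|E(G_I)|\le\cR|I|$, and likewise for $G'$. Second, $\cR\le\Gamma$, because $\Gamma$ is an integer and $|E(G_V)|\le\Gamma|V|/2\le\Gamma(|V|-1)$ for $|V|\ge2$. Put
\[
\rho=\max_{H\in\cG^*}\|A_H\|_2,\qquad \delta=2\beta\rho\sqrt{\Gamma/\cR}.
\]

\begin{lemma}\label{lem:weight}
If $\delta<1$, then $W\le\cR\beta^2|I|/(1-\delta)^2$.
\end{lemma}

\begin{proof}
Write $A=A_G$, $A'=A_{G'}$ and $M=A+A'$. The entry $(AM^j)_{uv}$ counts the walks of length $j+1$ from $u$ to $v$ in $G\oplus G'$ that start with a red edge, and $(A'M^j)_{uv}$ counts those that start with a blue edge. Let
\[
K=\sum_{j=0}^{d}\beta^{j+1}(AM^j)_{II},\qquad K'=\sum_{j=0}^{d}\beta^{j+1}(A'M^j)_{II}.
\]
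Traverse a mixed cycle in either of its two directions. (For a cycle of length two, these differ in the direction of the red edge.) Choose a vertex $u$ where the color changes from blue to red, and a vertex $v$ where it changes from red to blue. Both lie in $I$. Cutting at $u$ and $v$ gives a walk from $u$ to $v$ that starts red and a walk from $v$ to $u$ that starts blue. This pair of walks determines the directed cycle, so
\begin{align}\label{eq:cs}
2W\le\sum_{u,v\in I}K_{uv}K'_{vu}\le\|K\|_F\|K'\|_F.
\end{align}
Now $\|A_{II}\|_F^2=2|E(G_I)|\le2\cR|I|$. For $j\ge1$, since $\Gamma/\cR\ge1$,
\[
\beta^j\|(AM^j)_{II}\|_F\le\beta^j\|A_{I*}\|_F\|M\|_2^j\le\sqrt{\Gamma|I|}\,(2\beta\rho)^j\le\sqrt{\cR|I|}\,\delta^j.
\]
The triangle inequality gives $\|K\|_F\le\beta\sqrt{2\cR|I|}/(1-\delta)$. The same bound holds for $K'$, and \eqref{eq:cs} finishes the proof.
\end{proof}

\noindent\textbf{Step 3. Averaging over the alternative.} This step is standard. Assume $\delta<1$ and put $\lambda=n\cR\beta^2/(1-\delta)^2$. Let $\overline L$ be the average of $\PP_{\Theta,n}/\PP_{0,n}$ over $\Theta\in\cS^*$. Take $G,G'$ independent and uniform on $\cG^*$. Independence of the samples and the two lemmas give
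\[
\EE_0\overline L^2=\EE_{G,G'}\big(\EE_0[L_GL_{G'}]\big)^n\le\EE_{G,G'}\,e^{\lambda|V(G)\cap V(G')|}.
\]
Fix $G$ and let $Y_i=\mathbf 1[i\in V(G')]$. Applying negative association to one factor at a time, we get
\[
\EE_{G'}\prod_{i\in V(G)}e^{\lambda Y_i}\le\prod_{i\in V(G)}\EE_{G'}e^{\lambda Y_i}\le\prod_{i\in V(G)}\big(1+e^\lambda\,\EE_{G'}Y_i\big)\le\exp(Ne^\lambda).
\]
The risk of any test $\psi$ is at least $\EE_0[\psi+(1-\psi)\overline L]\ge\EE_0[1\land\overline L]=1-\frac12\EE_0|\overline L-1|$. By Cauchy--Schwarz, therefore,
\begin{align}\label{eq:risk}
\gamma(\cS^*)\ge1-\frac12\sqrt{\exp(Ne^\lambda)-1}\qquad\text{whenever }\delta<1.
\end{align}

It remains to insert \eqref{eq:signal}. A degree is at most the number of edges and at most the number of non-isolated vertices. Thus $\Gamma\le\Lambda^2\land V_{\max}$, and $\rho^2\Gamma\le\Lambda^2\Gamma\le\cB/512$. From $\beta\le2\theta$ and $\theta^2\le\cR/\cB$ we obtain
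\[
\delta^2\le\frac{16\,\theta^2\rho^2\Gamma}{\cR}\le\frac1{32}.
\]
So $\delta<0.18$ and $(1-\delta)^{-2}<1.49$. The first term of \eqref{eq:signal} now yields
\begin{align}\label{eq:lambda}
\lambda\le1.49\cdot4n\cR\theta^2\le\frac{149}{150}\log(1/N).
\end{align}
Hence $Ne^\lambda\le N^{1/150}\to0$, and \eqref{eq:risk} proves the theorem. \qed

\section{Discussion}\label{sec:discussion}

The proof shows where arboricity comes from. It bounds $\|A_{II}\|_F$, the leading term of $\|K\|_F$, and the scaling conditions serve only to make the remaining terms decay geometrically. The small exponent $1/150$ comes from covering the convention $c=2$. For $c=1$, inequality \eqref{eq:risk} shows that if $\delta\to0$, then the constant $6$ in \eqref{eq:signal} can be lowered to any constant greater than $1$. We do not claim that this is optimal.

The scan test and the computational lower bounds of \cite{CNL} are separate results, which we have not revisited. Their analysis of the scan test assumes $\|\Theta\|_F\le1/2$, whereas Proposition~\ref{prop:degree} has no such restriction. We have not examined whether that test matches the lower bound throughout the larger range.

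\appendix
\section{Proofs of the Extensions}\label{sec:app}

Nothing in this appendix is needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
We first recall the proof of Hayes's bound $\rho\le2\sqrt{\cR\Gamma}$ \cite{Hayes}. By the theorem of Nash-Williams \cite{NW}, the edges of a graph $G$ can be partitioned into $\cR(G)$ forests. For $G\in\cG^*$, root each tree of these forests and direct its edges toward the root. Then $A_G=D+D^T$, where the $0$--$1$ matrix $D$ has row sums at most $\cR$ and column sums at most $\Gamma$. Hence
\[
\|A_G\|_2\le2\|D\|_2\le2\sqrt{\|D\|_\infty\|D\|_1}\le2\sqrt{\cR\Gamma},
\]
and so $\delta\le4\beta\Gamma$. If $c=1$, then $\delta\le1/2$ and $\lambda\le4n\cR\theta^2\le\frac23\log(1/N)$. If $c=2$, then $\delta\le8/45<0.18$ and \eqref{eq:lambda} holds. In both cases $Ne^\lambda\to0$, and we conclude by \eqref{eq:risk}, which was derived without \eqref{eq:signal}.
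\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pattern}]
As in \cite{CNL}, let $\cG^*$ consist of all copies of $G_*$. Adding edges cannot decrease arboricity, so $\cR=\cR(G_*)$. For $G'$ uniform on $\cG^*$, the set $V(G')$ is a uniform $s$-subset of $\overline V$, and therefore $N=s^2/d$. The coordinates of a uniformly permuted fixed vector are negatively associated \cite[Theorem 2.11]{JP}, so $\cG^*$ is incoherent. Proposition~\ref{prop:degree} gives $\gamma(\cS^*)\to1$, and the last condition on $\theta$ gives $\cS^*\subseteq\cS[\cG_1(G_*),\theta]$.
\end{proof}

\end{document}
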